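\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Exe}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Par}[Def]{}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\VV{\mathcal{V}}
\newcommand\OO{\mathcal{O}}
\newcommand\Pos{\mathcal{P}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
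\newcommand\Tot{\operatorname{Tot}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\CH{\operatorname{CH}}
\newcommand\CHt{\widetilde{\operatorname{CH}}}
\newcommand\SH{\operatorname{SH}}
\newcommand\BSL{\operatorname{BSL}}
\newcommand\Ct{\widetilde{C}}
\newcommand\TL[1]{(\mathrm{TL}_{#1})}

\title{A Tsen-Lang Theorem for Milnor-Witt Cycle Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Tsen-Lang theorem on rational points is the first of a sequence of connectivity theorems, valid for arbitrary coefficients. Let $k$ be a perfect field of Tsen level at most $r$, with $r\geq 1$. Let $X\subset \PP^N_k$ be defined by forms of degrees $d_i\geq 2$ with $\sum d_i^{r+n}\leq N$; its singularities are arbitrary. We prove that $X$ and $\PP^N$ have the same Chow-Witt groups in dimension less than $n$, with coefficients in any Milnor-Witt cycle module. The same then holds, integrally and in the corresponding range, for higher Chow groups and for the homology defined by any connective motivic spectrum. We also prove an affine version. It implies that, for vector bundles with trivial determinant on smooth affine varieties of small degree, the splitting theorem of Serre and the cancellation theorem of Bass hold up to a corank that tends to infinity with $N$.
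\end{abstract}

{\small\textbf{\textit{MSC---}} 14C15, 14F42, 11E76, 19A13}

\tableofcontents

\section{Introduction}

\subsection*{Historical approach}

In the thirties, Tsen discovered that polynomial equations over a function field have solutions as soon as the number of variables is large compared with the degrees \cite{Tse36}. His theory was found again and extended by Lang \cite{Lan52}.

\begin{customthm}{1}[Tsen, Lang]
Let $k$ have transcendence degree $r$ over an algebraically closed field, or $r-1$ over a finite field. If $X\subset\PP^N_k$ is defined by forms of degrees $d_1,\dots,d_c$ with $\sum d_i^r\leq N$, then $X(k)\neq\varnothing$.
\end{customthm}

A field for which this conclusion holds is said to have \emph{Tsen level at most $r$}.

One expects $X$ to resemble projective space more and more closely as $N$ grows. For algebraic cycles, the first result of this kind is Roitman's, on zero-cycles \cite{Roi72}. Paranjape proved that $\CH_p(X)$ is generated by a linear subspace once $N$ exceeds a recursively defined bound \cite[\S4.2]{Par94}. With rational coefficients, Esnault, Levine and Viehweg obtained an explicit bound \cite{ELV97}. For smooth complete intersections, precise integral results on one-cycles are due to Tian and Zong \cite{TZ14}. In another direction, de Jong and Starr interpreted the inequality $\sum d_i^2\leq N$ as a form of simple connectedness \cite{dJS06}, and Pirutka studied its consequences for $R$-equivalence \cite{Pir12}. Their point of view suggests that each further power of the degrees should give one more degree of connectivity.

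Chow groups are too small an invariant to express such a statement. The natural coefficient systems are the cycle modules of Rost \cite{Ros96} and, more generally, the Milnor-Witt cycle modules of Feld \cite{Fel20}. The latter form the heart of the stable homotopy category $\SH(k)$ \cite{Fel21}. The associated groups $A_p(X,M,\VV)$ therefore play the role that homology with arbitrary coefficients plays in topology. In particular, they control the obstruction groups in Morel's approach to vector bundles \cite{Mor12}.

The classical arguments do not extend directly to these groups. They move one subvariety at a time towards a linear space, and they obtain injectivity from the degree map. With general coefficients, a chain supported on one subvariety is rarely a cycle, and the relations have to be moved together with the generators.

\subsection*{Current work}

In this paper, we prove the expected connectivity for all coefficients. Let $k$ be a perfect field of Tsen level at most $r$. Let $d_1,\dots,d_c$ be positive integers, not all equal to $1$. For $n\geq0$, we denote by $\TL{n}$ the following condition on $N$:
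\[
\sum_i d_i^{\,r+n}\leq N \quad\text{if } r\geq 1,
\qquad\qquad
(n+1)\sum_i d_i^{\,n}\leq N \quad\text{if } r=0.
\]
Thus $\TL{0}$ is the hypothesis of Theorem 1.

\begin{customthm}{2}[see Theorem \ref{Projective}]
Let $X\subset\PP^N_k$ be defined by forms of degrees $d_1,\dots,d_c$, and assume $\TL{n}$. For every Milnor-Witt cycle module $M$ and every virtual bundle $\VV$ over $\PP^N$, the pushforward
\[
A_p(X,M,\VV)\to A_p(\PP^N,M,\VV)
\]
is bijective for $p<n$ and surjective for $p=n$.
\end{customthm}

The scheme $X$ need not be smooth, irreducible or a complete intersection, and no prime is inverted. The theorem holds in families, with a bound that does not depend on the base. Since $M$ is arbitrary, it passes from the heart of $\SH(k)$ to all connective spectra.

\begin{customthm}{3}[see Theorem \ref{Spectra} and Corollary \ref{Examples}]
Under the same hypotheses, $X$ and $\PP^N$ have the same Borel-Moore homology $\EE_i(-,\VV)$ for $i+\rk\VV<n$, for every connective motivic spectrum $\EE$. In particular,
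\[
\CH_a(X,b)\simeq\CH_a(\PP^N,b)\qquad\text{for } a+b<n.
\]
If $X$ is smooth, then $X$ and $\PP^N$ have the same stable $\AAA^1$-homotopy groups over $k$ in degrees less than $n$ and in all weights.
\end{customthm}

The generality of $M$ also has a concrete use. On an affine variety of dimension $e$, vector bundles of rank greater than $e$ split off a trivial line bundle (Serre) and are cancellative (Bass). For a smaller rank $\rho$, the usual strategy is to compute the first $\AAA^1$-homotopy sheaves of $\AAA^\rho\setminus\{0\}$, as in \cite{AF15} and \cite{ABH23}. Only a few of these sheaves are known. A vanishing theorem for all coefficients makes their computation unnecessary.

\begin{customthm}{4}[see Theorem \ref{Affine} and Theorem \ref{Bundles}]
Let $Y\subset\AAA^N_k$ be defined by polynomials of degrees at most $d_1,\dots,d_c$, and assume $\TL{n+1}$. Then $A_p(Y,M,\VV)=0$ for $p\leq n$, for all $M$ and all $\VV$. If $Y$ is smooth of pure dimension $e$, then every vector bundle over $Y$ with trivial determinant and rank at least $\max(e-n,5)$ splits off a trivial line bundle and is cancellative.
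\end{customthm}

The proofs rest on two results. The first is an analogue of the Solomon-Tits theorem for polynomial equations (Theorem \ref{SolomonTits}): over a field of Tsen level at most $\rho$, with $\rho\geq1$, the poset of linear subspaces of $X$ is $(q-1)$-connected when $\sum d_i^{\rho+q}\leq N$. Coning off spheres by a well-chosen vector is a familiar device from homological stability \cite{vdK80}. We apply it to barycentric subdivisions, for which the count of equations gives exactly the Tsen-Lang bound.

The second is a descent theorem (Theorem \ref{Descent}). It deduces the acyclicity of cycle complexes in a range from the acyclicity of sets of points over fields of bounded transcendence degree. It is a truncated form, for cycle modules, of Gillet's descent for envelopes \cite{Gil84}. The idea of exploiting the linear subspaces of $X$ over function fields comes from Roitman and Paranjape.

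The bound $\TL{n}$ is attained in examples with $n=0$ and $n=1$ (Example \ref{Sharp}). We do not claim that it is optimal for larger $n$, or that the factor $n+1$ is needed when $r=0$. For Chow groups with rational coefficients, the bound of \cite{ELV97} is better than ours, and we make no progress on the linear bound conjectured in that case.

\subsection*{Outline of the paper}

In Section \ref{Recollections}, we list the properties of cycle complexes that we use.

In Section \ref{Subspaces}, we prove the connectivity theorem for posets of linear subspaces. In Section \ref{DescentSection}, we prove the descent theorem. These two sections are independent of each other.

In Section \ref{Vanishing}, we combine them to obtain the projective and affine vanishing theorems.

Section \ref{SpectraSection} and Section \ref{BundlesSection} contain the applications to motivic spectra and to vector bundles.

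\section*{Notation}

The field $k$ is perfect, of any characteristic. Schemes are separated and of finite type over $k$. A \emph{field over $k$} is a finitely generated extension of $k$, and transcendence degrees are taken over $k$. We write $X_{(p)}$ for the set of points $x\in X$ whose residue field $\kappa(x)$ has transcendence degree $p$.

A virtual bundle and its pullbacks are denoted by the same letter. For a vector space $\Lambda$, we write $\PP(\Lambda)$ for the space of lines in $\Lambda$. An \emph{affine bundle of rank $m$} over $B$ is a $B$-scheme that is isomorphic to $\AAA^m\times B$ Zariski-locally on $B$.

Topological terms applied to a poset refer to its order complex. A space is $(-1)$-connected when it is nonempty, and the empty space has reduced homology $\ZZ$ in degree $-1$.

The integers $r,d_1,\dots,d_c$ and the condition $\TL{n}$ are those of the introduction. Whenever $\TL{n}$ is assumed, it is understood that $k$ has Tsen level at most $r$ and that some $d_i$ is at least $2$.

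\section{Recollections on Cycle Complexes}\label{Recollections}

\begin{Par}{\sc Cycle complexes.}
Let $M$ be a Milnor-Witt cycle module over $k$ \cite[\S\S3--4]{Fel20}. It assigns an abelian group $M(K,\VV)$ to each field $K$ over $k$ and each virtual $K$-vector space $\VV$. A finite extension $K'/K$ has a corestriction map
\[
M(K',\Omega_{K'/k}+\VV)\to M(K,\Omega_{K/k}+\VV),
\]
and these maps are compatible with composition. For a scheme $X$ with a virtual bundle $\VV$, the groups
\[
C_p(X,M,\VV)=\bigoplus_{x\in X_{(p)}}M(\kappa(x),\Omega_{\kappa(x)/k}+\VV_x)
\]
form a complex with homology $A_p(X,M,\VV)$. It depends only on the reduced scheme of $X$. We write $C_*(X)$ when $M$ and $\VV$ are understood.
\end{Par}

\begin{Par}{\sc Basic properties.}
The proofs of the vanishing theorems use only the following facts.
\begin{description}
\item[(P)] A morphism $f:X\to Y$ induces maps $f_*:C_p(X)\to C_p(Y)$, functorially in $f$. On the summand of $x$, the map $f_*$ is the corestriction if $\kappa(x)$ is finite over $\kappa(f(x))$, and it is zero otherwise. If $f$ is proper, then $f_*$ is a morphism of complexes \cite[Propositions 6.1 and 6.6]{Fel20}.
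\item[(L)] For a closed subscheme $Z\subset X$, there is an exact sequence of complexes \cite[\S7]{Fel20}
\[
0\to C_*(Z)\to C_*(X)\to C_*(X\setminus Z)\to0.
\]
\item[(H)] The pullback
\[
C_*(X,M,\AAA^m+\VV)\to C_{*+m}(\AAA^m\times X,M,\VV)
\]
is a quasi-isomorphism, and it commutes with pushforwards \cite[Theorem 9.4 and Proposition 6.1]{Fel20}.
\end{description}
In \cite{Fel20}, property (H) is indexed by codimension. The form above follows by (L) from the case where $X$ is integral.
\end{Par}

\begin{Par}{\sc Homotopy modules.}\label{Heart}
The applications use one more result. By \cite[Theorem 1]{Fel21}, Milnor-Witt cycle modules are equivalent to homotopy modules, that is, to objects of the heart of the homotopy t-structure on $\SH(k)$. Let $M$ correspond to the homotopy module $\mathbf{M}_*$, and let $Y$ be smooth of pure dimension $e$. Put $w=e+\rk\VV$ and $\mathcal{L}=\det(\Omega_{Y/k}+\VV)$. Then $C_*(Y,M,\VV)$ is the Gersten complex of the twisted sheaf $\mathbf{M}_w(\mathcal{L})$, so that
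\[
A_p(Y,M,\VV)\simeq H^{e-p}_{\mathrm{Nis}}(Y,\mathbf{M}_w(\mathcal{L}))
\]
(see \cite{Fel21} and \cite[Chapter 5]{Mor12}).
\end{Par}

\section{Linear Subspaces over Fields of Finite Tsen Level}\label{Subspaces}

\begin{Def}
A field $K$ has \emph{Tsen level at most $\rho$} if every system of forms of positive degrees $e_1,\dots,e_l$ over $K$, in more than $\sum e_j^\rho$ variables, has a nontrivial common zero.
\end{Def}

Algebraically closed fields have Tsen level $0$. Finite fields have Tsen level at most $1$, by Chevalley's theorem. We recall the standard way of producing further examples (see \cite[Chapter 5]{Pfi95}).

\begin{Lem}[Tsen]\label{Tsen}
If $k$ has Tsen level at most $r$, then a field over $k$ of transcendence degree $t$ has Tsen level at most $r+t$.
\end{Lem}
\begin{proof}
Expanding in a basis shows that a finite extension does not raise the level. It remains to treat $k(u)$. Consider forms of degrees $e_j$ in $\nu>\sum e_j^{r+1}$ variables, whose coefficients are polynomials in $u$ of degree at most $a$. A zero with polynomial entries of degree at most $s$ is a solution of a system over $k$ in $\nu(s+1)$ variables, with $e_js+a+1$ forms of degree $e_j$ for each $j$. For large $s$, we have $\nu(s+1)>\sum e_j^r(e_js+a+1)$.
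\end{proof}

\begin{Par}{\sc Isotropic subspaces.}
Let $V$ be a finite-dimensional vector space over a field $K$, and let $f=(f_j)$ be a finite family of forms on $V$. A subspace $\Lambda\subset V$ is \emph{isotropic} if each $f_j$ restricts to the zero polynomial on $\Lambda$. We denote by $\Pos(f)$ the poset of nonzero isotropic subspaces.
\end{Par}

\begin{The}\label{SolomonTits}
Let $K$ have Tsen level at most $\rho$, let the forms $f_j$ have positive degrees $e_j$, and let $q\geq0$. Put $\gamma=1$ if $\rho\geq1$, and $\gamma=q+1$ if $\rho=0$. If
\[
\dim V>\gamma\sum_j e_j^{\,\rho+q},
\]
then $\Pos(f)$ is $(q-1)$-connected.
\end{The}

The proof needs a counting lemma. A \emph{multichain} of length $l$ is a sequence of sets $\tau_1\subseteq\dots\subseteq\tau_l$.

\begin{Lem}\label{Count}
Let $\sigma$ be a set with $s\geq1$ elements. Let $h_l$ be the number of multichains of length $l$ of nonempty proper subsets of $\sigma$, with $h_0=1$. For every $d\geq1$, we have
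\[
\sum_{e=1}^{d} e\,h_{d-e}=d^s
\qquad\text{and}\qquad
\sum_{e=1}^{d}h_{d-e}=d^s-(d-1)^s.
\]
\end{Lem}
\begin{proof}
There are $d^s$ multichains of length $d-1$ of arbitrary subsets of $\sigma$. Indeed, each element of $\sigma$ first appears at one of $d-1$ positions, or never appears. Such a multichain has $d-e$ terms that are nonempty and proper, for some $e$ between $1$ and $d$. Its other $e-1$ terms are initial copies of $\varnothing$ or final copies of $\sigma$, which leaves $e$ choices. This proves the first formula. The second is the difference of the first formulas for $d$ and $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SolomonTits}]
Let $\Delta$ be the simplicial complex whose vertices are the nonzero common zeros of the $f_j$, and whose simplices are the finite nonempty sets of vertices with isotropic span. It is nonempty, since $\dim V>\sum e_j^\rho$. Taking the span defines a map from the poset of simplices of $\Delta$ to $\Pos(f)$. The simplices with span contained in a given $\Lambda\in\Pos(f)$ form the full simplex on $\Lambda\setminus\{0\}$, which is contractible. By Quillen's fibre lemma \cite[Proposition 1.6]{Qui78}, $\Delta$ and $\Pos(f)$ are homotopy equivalent.

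We shall choose a vertex $v_\sigma$ for \emph{every} nonempty set $\sigma$ of at most $q+1$ vertices, so that:
\begin{enumerate}
\item[(a)] if $\sigma$ is a simplex of $\Delta$, then $v_\sigma\in\sigma$;
\item[(b)] for every chain $\sigma_1\subset\dots\subset\sigma_l$, the vectors $v_{\sigma_1},\dots,v_{\sigma_l}$ have isotropic span.
\end{enumerate}
We argue by induction on the cardinality $s$ of $\sigma$. If $\sigma$ is a simplex, take any $v_\sigma\in\sigma$. Then (b) holds for chains ending at $\sigma$, because all the vectors concerned belong to $\sigma$.

Suppose that $\sigma$ is not a simplex. Introduce a variable $u_\tau$ for each nonempty proper subset $\tau$ of $\sigma$, and expand
\[
f_j\Big(z+\sum_\tau u_\tau v_\tau\Big)=\sum_\mu u^\mu f_{j,\mu}(z),
\]
where $f_{j,\mu}$ is a form of degree $e_j-|\mu|$ on $V$. Consider the system of equations $f_{j,\mu}(z)=0$, where $|\mu|<e_j$ and the support of $\mu$ is a chain. Such exponents $\mu$ correspond to multichains. Hence $f_j$ contributes $h_{e_j-e}$ equations of degree $e$, for each $e$ between $1$ and $e_j$. Since $s\leq q+1$, Lemma \ref{Count} gives
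\[
\sum_{e=1}^{e_j}e^\rho h_{e_j-e}\leq e_j^{\,\rho-1}e_j^{\,s}\leq e_j^{\,\rho+q}\qquad\text{if }\rho\geq1,
\]
and
\[
\sum_{e=1}^{e_j}h_{e_j-e}\leq s\,e_j^{\,s-1}\leq(q+1)\,e_j^{\,q}\qquad\text{if }\rho=0.
\]
The system therefore has a nonzero solution $z$, and we put $v_\sigma=z$.

Let $\tau_1\subset\dots\subset\tau_l$ be a chain, possibly empty, of nonempty proper subsets of $\sigma$. In the polynomial $f_j(\lambda z+\sum_a u_{\tau_a}v_{\tau_a})$, the terms divisible by $\lambda$ vanish by the choice of $z$. The other terms vanish by the induction hypothesis. So $z$ is a vertex and (b) holds.

Let $\Sigma$ be the $q$-skeleton of the full simplex on the vertices of $\Delta$. It is $(q-1)$-connected, and it contains the $q$-skeleton $\Delta^{(q)}$ of $\Delta$. By (b), the rule $\sigma\mapsto v_\sigma$ is a simplicial map from the barycentric subdivision of $\Sigma$ to $\Delta$. By (a), it sends each closed simplex of $\Delta^{(q)}$ into itself. Its restriction to $\Delta^{(q)}$ is thus linearly homotopic to the inclusion. Consequently, the inclusion $\Delta^{(q)}\to\Delta$ factors up to homotopy through a $(q-1)$-connected space. This inclusion is surjective on $\pi_i$ for $i\leq q$, so $\Delta$ is $(q-1)$-connected.
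\end{proof}

We shall need the theorem for the subspaces that contain a given one.

\begin{Pro}\label{Links}
Assume $\TL{n}$. Let $K$ be a field over $k$ of transcendence degree $t$, and let $f_1,\dots,f_c$ be forms of degrees $d_1,\dots,d_c$ on $K^{N+1}$. Let $\Lambda$ be an isotropic subspace of dimension $m\geq0$, with $m+t\leq n$. Then the poset of isotropic subspaces strictly containing $\Lambda$ is $(n-m-t-1)$-connected.
\end{Pro}
\begin{proof}
Put
\[
\rho=r+t,\qquad q=n-m-t,\qquad s=\rho+q=r+n-m,\qquad D=\sum_i d_i^{\,r+n}.
\]
By Lemma \ref{Tsen}, $K$ has Tsen level at most $\rho$. Let $\gamma$ be as in Theorem \ref{SolomonTits}. If $\gamma>1$, then $r=0$ and $\gamma\leq n+1$. Hence $\gamma D\leq N$ in all cases. This settles the case $m=0$.

Suppose $m\geq1$. Choose a basis $\lambda_1,\dots,\lambda_m$ of $\Lambda$ and a complement $W$, of dimension $N+1-m$. For $w\in W$, write
\[
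f_i(w+u_1\lambda_1+\dots+u_m\lambda_m)=\sum_{|\mu|<d_i}u^\mu g_{i,\mu}(w).
\]
There are no terms with $|\mu|=d_i$, because $\Lambda$ is isotropic. For a subspace $W'\subset W$, the space $\Lambda\oplus W'$ is isotropic for $f$ exactly when $W'$ is isotropic for the family $g=(g_{i,\mu})$. So the poset in question is $\Pos(g)$. By Theorem \ref{SolomonTits}, it is enough to prove that
\[
\gamma D'\leq N-m,\qquad\text{where } D'=\sum_{i,\mu}(d_i-|\mu|)^s.
\]
There are at most $d_i^{\,m}$ exponents $\mu$ with $|\mu|<d_i$, so $D'\leq D$.

If $s\geq1$, choose $i$ with $d_i\geq2$. Each of the $m$ exponents with $|\mu|=1$ contributes at most $d_i^{\,s}-1$. Thus $D'\leq D-m$, and $\gamma D'\leq N-m$.

If $s=0$, then $r=q=0$, $m=n$ and $\gamma=1$. In this case, $D'\leq D\leq(n+1)D-n\leq N-m$.
\end{proof}

\section{Descent for Cycle Complexes}\label{DescentSection}

In this section, $k$ is any perfect field and $M$ is any Milnor-Witt cycle module.

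\begin{Par}{\sc Semi-simplicial schemes.}
Let $B$ be a scheme with a virtual bundle $\VV$. A \emph{proper semi-simplicial $B$-scheme} $Z_\bullet$ consists of proper $B$-schemes $Z_q$, for $q\geq0$, with face maps $\partial_0,\dots,\partial_q:Z_q\to Z_{q-1}$ satisfying the usual identities. Here $Z_{-1}=B$, and all the face maps are $B$-morphisms, hence proper.

By (P), the groups $C_p(Z_q)$ form a double complex, whose second differential is $\sum(-1)^i(\partial_i)_*$. We denote by $\Tot C_*(Z_\bullet)$ the total complex of the part $q\geq0$, with $C_p(Z_q)$ in degree $p+q$. We put
\[
\Ct_*(Z_\bullet/B)=\operatorname{Cone}\big(\Tot C_*(Z_\bullet)\to C_*(B)\big).
\]
In this complex, $C_p(Z_q)$ has degree $p+q+1$, for all $q\geq-1$.

For $b\in B(K)$, the points of $Z_q(K)$ above $b$ form a semi-simplicial set $Z_\bullet(K)_b$.
\end{Par}

\begin{Def}\label{DefAcyclic}
We say that $Z_\bullet$ is \emph{$n$-acyclic over $B$} if
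\[
\widetilde{H}_q(Z_\bullet(K)_b,\ZZ)=0\qquad\text{for } -1\leq q<n-t,
\]
whenever $K$ is a field over $k$ of transcendence degree $t\leq n$ and $b\in B(K)$.
\end{Def}

This property is stable under base change in $B$. It is automatically satisfied when $n<0$.

\begin{The}[Descent]\label{Descent}
If $Z_\bullet$ is $n$-acyclic over $B$, then $\Ct_*(Z_\bullet/B)$ is exact in degrees at most $n$.
\end{The}
\begin{proof}
By the spectral sequence of the double complex, it suffices to fix $p$ with $0\leq p\leq n$ and to show that the row
\[
\dots\to C_p(Z_1)\to C_p(Z_0)\to C_p(Z_{-1})\to0
\]
is exact at $C_p(Z_q)$ for $q<n-p$.

Let $\mathcal{F}$ be the category of pairs $(K,b)$, where $K$ is a field over $k$ of transcendence degree at most $p$ and $b\in B(K)$. A morphism $(K,b)\to(K',b')$ is a $k$-embedding $K\to K'$ that carries $b$ to $b'$. This category is essentially small. A $B$-scheme $Z$ defines a functor from $\mathcal{F}$ to abelian groups by
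\[
P_Z(K,b)=\ZZ[Z(K)_b].
\]
A $K$-point of $Z$ is a point $z\in Z$ together with a $k$-embedding $\kappa(z)\to K$. Writing $b_z\in B(\kappa(z))$ for the image of $z$, we obtain
\begin{equation}\label{Free}
P_Z=\bigoplus_{j\leq p}\ \bigoplus_{z\in Z_{(j)}}\ZZ\big[\Hom_{\mathcal{F}}\big((\kappa(z),b_z),-\big)\big].
\end{equation}
So $P_Z$ is a projective object of the functor category.

By hypothesis, the complex $(P_{Z_q})_{q\geq-1}$ is exact in degrees $q<n-p$. It is a bounded below complex of projective objects, so it is split exact in these degrees. Any additive functor therefore preserves its exactness in these degrees.

Define a contravariant functor $M_p$ on $\mathcal{F}$ as follows. If $K$ has transcendence degree $p$, put
\[
M_p(K,b)=M(K,\Omega_{K/k}+b^*\VV).
\]
Otherwise, put $M_p(K,b)=0$. If $(K,b)\to(K',b')$ is a morphism and $K$ has transcendence degree $p$, then $K'/K$ is finite, and we take the corestriction as transition map. In the other cases, the transition map has zero target.

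By \eqref{Free} and the Yoneda lemma, the tensor product over $\mathcal{F}$ is
\[
M_p\otimes_{\mathcal{F}}P_Z=\bigoplus_{z\in Z_{(p)}}M_p(\kappa(z),b_z)=C_p(Z).
\]
A $B$-morphism $f:Z\to Z'$ acts on the summand of $z$ in \eqref{Free} through the embedding $\kappa(f(z))\to\kappa(z)$. Hence it induces the map $f_*$ described in (P). The row under consideration is thus obtained from $(P_{Z_q})_{q\geq-1}$ by applying the additive functor $M_p\otimes_{\mathcal{F}}-$, and the theorem follows.
\end{proof}

An affine bundle of rank $m$ improves the range by $m$.

\begin{Cor}\label{DescentBundle}
Let $E\to B$ be an affine bundle of rank $m$, and let $\VV$ be any virtual bundle over $E$. If $Z_\bullet$ is $(n-m)$-acyclic over $B$, then $\Ct_*(E\times_BZ_\bullet/E)$ is exact in degrees at most $n$.
\end{Cor}
\begin{proof}
By (L), a closed subscheme of $B$ and its complement give a short exact sequence of the corresponding complexes. By noetherian induction, we may therefore replace $B$ by any nonempty open subscheme of $B_{\mathrm{red}}$. So we may assume that $B$ is integral and that $E=\AAA^m\times B$.

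The virtual bundle $\VV$ is a difference of two vector bundles. They are free on the generic fibre of $E$, by the Quillen-Suslin theorem. After shrinking $B$, we may thus assume that $\VV$ is trivial, and in particular that it comes from $B$.

By (H), the complex $\Ct_*(E\times_BZ_\bullet/E)$ is now quasi-isomorphic to $\Ct_{*-m}(Z_\bullet/B)$, formed with the twist $\AAA^m+\VV$. We conclude by Theorem \ref{Descent}.
\end{proof}

\section{The Vanishing Theorems}\label{Vanishing}

\begin{Par}{\sc Schemes of flags.}\label{Flags}
Let $B$ be a scheme. Let $X\subset\PP^N_B$ be defined by forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$ with coefficients in $\OO(B)$.

For $0\leq m\leq N+1$, let $F_m\subset\operatorname{Gr}(m,N+1)\times B$ be the closed subscheme of isotropic subspaces of dimension $m$. In particular, $F_0=B$. Let $S_q$ be the scheme of flags
\[
\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_q
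\]
of isotropic subspaces, where $\Lambda_0=0$ is allowed. It is the disjoint union, over the sequences $m_0<\dots<m_q$, of closed subschemes of $F_{m_0}\times_B\dots\times_BF_{m_q}$. Omitting one term of the flag makes $S_\bullet$ a proper semi-simplicial $B$-scheme.

For $q\geq-1$, let $Z^m_q\subset S_{q+1}$ be the open and closed subscheme on which $\dim\Lambda_0=m$. Omitting a term other than $\Lambda_0$ makes $Z^m_\bullet$ a proper semi-simplicial scheme over $Z^m_{-1}=F_m$. For $\Lambda\in F_m(K)$, the semi-simplicial set $Z^m_\bullet(K)_\Lambda$ is the order complex of the poset of isotropic subspaces strictly containing $\Lambda$. Proposition \ref{Links} therefore gives:
\begin{equation}\label{LinkAcyclic}
\text{under $\TL{n}$, the scheme $Z^m_\bullet$ is $(n-m)$-acyclic over $F_m$, for every $m$.}
\end{equation}

Finally, put $Q_q=\PP^N_B\times_BS_q$. Let $L_q\subset Q_q$ be the closed subscheme of pairs $(x,\Lambda_0\subsetneq\dots\subsetneq\Lambda_q)$ with $x\in\PP(\Lambda_0)$. It is preserved by the face maps. Then $Q_\bullet$ is a proper semi-simplicial scheme over $\PP^N_B$, and $L_\bullet$ is one over $X$.
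\end{Par}

\begin{Lem}\label{Resolution}
The semi-simplicial schemes $Q_\bullet$ over $\PP^N_B$ and $L_\bullet$ over $X$ are $j$-acyclic for every $j$.
\end{Lem}
\begin{proof}
The fibre of $Q_\bullet$ at a $K$-point is the order complex of the poset of all isotropic subspaces. This poset has the least element $0$. The fibre of $L_\bullet$ at $x\in X(K)$ is the order complex of the poset of isotropic subspaces containing the line $x$. This poset has the least element $x$. Both fibres are contractible.
\end{proof}

\begin{The}\label{Projective}
Let $B$ be a scheme, and let $X\subset\PP^N_B$ be defined by forms of degrees $d_1,\dots,d_c$. Assume $\TL{n}$. For every Milnor-Witt cycle module $M$ and every virtual bundle $\VV$ over $\PP^N_B$, we have
\[
A_p(\PP^N_B\setminus X,M,\VV)=0\qquad\text{for } p\leq n.
\]
Consequently, $A_p(X,M,\VV)\to A_p(\PP^N_B,M,\VV)$ is bijective for $p<n$ and surjective for $p=n$.
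\end{The}
\begin{proof}
Consider the quotient complex
\[
T=\Tot C_*(Q_\bullet)\,/\,\Tot C_*(L_\bullet).
\]
By Lemma \ref{Resolution} and Theorem \ref{Descent}, the two augmentations
\[
\Tot C_*(Q_\bullet)\to C_*(\PP^N_B),\qquad\Tot C_*(L_\bullet)\to C_*(X)
\]
are quasi-isomorphisms. By (L), the complex $T$ is then quasi-isomorphic to $C_*(\PP^N_B\setminus X)$.

As a graded group, $T$ is the sum of the groups $C_p(Q_q\setminus L_q)$. Let $T^{\geq m}$ be the sum of the components on which $\dim\Lambda_0\geq m$. The face $\partial_0$ strictly increases $\dim\Lambda_0$, and the other faces preserve it. So the $T^{\geq m}$ form a finite decreasing filtration of $T$ by subcomplexes. It suffices to show that each graded piece $\gr^mT$ is exact in degrees at most $n$.

Put
\[
E_m=\{(x,\Lambda)\in\PP^N_B\times_BF_m\mid x\notin\PP(\Lambda)\}.
\]
The part of $Q_q\setminus L_q$ on which $\dim\Lambda_0=m$ is $E_m\times_{F_m}Z^m_{q-1}$. On $\gr^mT$, the face $\partial_0$ acts by zero, and the other faces act as the faces of $Z^m_\bullet$. Hence, up to the signs of the differentials,
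\[
\gr^mT=\Ct_*(E_m\times_{F_m}Z^m_\bullet\,/\,E_m).
\]

Let $B_m\to F_m$ be the projective bundle whose fibre at $\Lambda\in F_m(K)$ is $\PP(K^{N+1}/\Lambda)$. Projection from $\PP(\Lambda)$ makes $E_m$ an affine bundle of rank $m$ over $B_m$. By \eqref{LinkAcyclic}, the base change $B_m\times_{F_m}Z^m_\bullet$ is $(n-m)$-acyclic over $B_m$. Corollary \ref{DescentBundle} shows that $\gr^mT$ is exact in degrees at most $n$.

The last assertion follows from the long exact sequence given by (L).
\end{proof}

In the affine version, the virtual bundle need not extend to the ambient space.

\begin{The}\label{Affine}
Let $B$ be a scheme, and let $Y\subset\AAA^N_B$ be defined by polynomials of degrees at most $d_1,\dots,d_c$. Assume $\TL{n+1}$. For every Milnor-Witt cycle module $M$ and every virtual bundle $\VV$ over $Y$, we have
\[
A_p(Y,M,\VV)=0\qquad\text{for } p\leq n.
\]
\end{The}
\begin{proof}
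Homogenize the $i$-th equation to a form of degree $d_i$. This defines $X\subset\PP^N_B$ with $Y=X\cap\AAA^N_B$, and we use the notation of \ref{Flags}. By Lemma \ref{Resolution} and Theorem \ref{Descent}, the complex
\[
T=\Tot C_*(L_\bullet\times_XY)
\]
is quasi-isomorphic to $C_*(Y)$. We filter it by $\dim\Lambda_0$, as in the previous proof. Only the values $m\geq1$ occur.

Let $F_m^\circ\subset F_m$ be the open subscheme of subspaces that are not contained in the hyperplane at infinity. Put
\[
E_m=\{(x,\Lambda)\in\AAA^N_B\times_BF^\circ_m\mid x\in\PP(\Lambda)\}.
\]
This scheme maps to $Y$, and it is an affine bundle of rank $m-1$ over $F_m^\circ$. As before,
\[
\gr^mT=\Ct_*(E_m\times_{F_m}Z^m_\bullet\,/\,E_m).
\]
By \eqref{LinkAcyclic} for $n+1$, the scheme $Z^m_\bullet$ is $(n-(m-1))$-acyclic over $F_m$. By Corollary \ref{DescentBundle}, each $\gr^mT$ is exact in degrees at most $n$. The same is then true of $T$.
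\end{proof}

\begin{Rem}
By (L), both vanishing statements can be checked on a stratification of $B$. So they also hold in projective or affine bundles over $B$, for subschemes that have equations of the given degrees only locally on $B$.
\end{Rem}

\begin{Exe}\label{Sharp}
Let $k$ be finite, so that $r=1$.

For a prime $d$, let $X\subset\PP^{d-1}$ be defined by the norm form of the extension of degree $d$. Every closed point of $X$ has degree divisible by $d$, so $\CH_0(\PP^{d-1}\setminus X)\neq0$.

Let $X\subset\PP^3$ be a smooth nonsplit quadric. Its Picard group is generated by the hyperplane class, so every curve on $X$ has even degree and $\CH_1(\PP^3\setminus X)\neq0$.

In these examples, $N$ falls short of $\TL{0}$ and of $\TL{1}$, respectively, by exactly one.
\end{Exe}

\section{Motivic Spectra and Chow-Witt Groups}\label{SpectraSection}

\begin{Par}{\sc Borel-Moore homology.}
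Let $\EE\in\SH(k)$, and let $\pi:X\to\Spec k$ be a scheme with a virtual bundle $\VV$. Following \cite[\S2]{DJK21}, put
\[
\EE_i(X,\VV)=\Hom_{\SH(X)}(\operatorname{Th}(\VV)[i],\pi^!\EE).
\]
These groups have localization long exact sequences. If $X$ is smooth, purity identifies $\EE_i(X,\VV)$ with the $i$-th homotopy group of the sections of $\pi^*\EE\otimes\operatorname{Th}(\Omega_{X/k}-\VV)$ over $X$.

The spectrum $\EE$ is \emph{connective} if its homotopy modules $\underline{\pi}_q(\EE)_*$ vanish for $q<0$. Examples are the sphere spectrum, algebraic cobordism and motivic cohomology.
\end{Par}

\begin{The}\label{Spectra}
Let $X\subset\PP^N_k$ be defined by forms of degrees $d_1,\dots,d_c$, and assume $\TL{n}$. Let $\EE$ be connective, and let $\VV$ be a virtual bundle of rank $v$ over $\PP^N$. Then
\[
\EE_i(X,\VV)\to\EE_i(\PP^N,\VV)
\]
is bijective for $i+v<n$ and surjective for $i+v=n$.
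\end{The}
\begin{proof}
Put $U=\PP^N\setminus X$. By localization, it suffices to prove that $\EE_i(U,\VV)=0$ for $i+v\leq n$.

Let $w=N-v$ and $\mathcal{L}=\det(\Omega_{U/k}-\VV)$. The homotopy sheaf of $\EE|_U\otimes\operatorname{Th}(\Omega_{U/k}-\VV)$ in degree $q+w$ is $\underline{\pi}_q(\EE)_w(\mathcal{L})$. By the Nisnevich descent spectral sequence, $\EE_i(U,\VV)$ has a finite filtration whose graded pieces are subquotients of the groups
\[
H^{N-p}_{\mathrm{Nis}}\big(U,\underline{\pi}_q(\EE)_w(\mathcal{L})\big),\qquad p+q=i+v.
\]
These groups vanish for $q<0$, since $\EE$ is connective. If $q\geq0$, then $p\leq n$. By \ref{Heart}, the group is then $A_p(U,M,-\VV)$ for the Milnor-Witt cycle module $M$ attached to $\underline{\pi}_q(\EE)_*$. It vanishes by Theorem \ref{Projective}.
\end{proof}

\begin{Cor}\label{Examples}
Let $X\subset\PP^N_k$ be defined by forms of degrees $d_1,\dots,d_c$, and assume $\TL{n}$. The inclusion induces the following isomorphisms.
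\begin{enumerate}
\item $\CHt_p(X,\mathcal{L})\simeq\CHt_p(\PP^N,\mathcal{L})$ on homological Chow-Witt groups, for $p<n$ and every line bundle $\mathcal{L}$ over $\PP^N$.
\item $\CH_a(X,b)\simeq\CH_a(\PP^N,b)$ on integral higher Chow groups, for $a\in\ZZ$ and $b\geq0$ with $a+b<n$.
\item If $X$ is smooth, then for $i<n$ and every $a\in\ZZ$,
\[
[S^i\wedge\mathbb{G}_m^{\wedge a},\Sigma^\infty X_+]\simeq[S^i\wedge\mathbb{G}_m^{\wedge a},\Sigma^\infty\PP^N_+]\qquad\text{in }\SH(k).
\]
\end{enumerate}
\end{Cor}
\begin{proof}
The first statement is Theorem \ref{Projective} for Milnor-Witt K-theory and a virtual bundle of rank $-p$ and determinant $\mathcal{L}$.

For the second, let $\EE$ be the motivic cohomology spectrum and let $U=\PP^N\setminus X$. Since $U$ is smooth, $\CH_a(U,b)=\EE_b(U,a\cdot\AAA^1)$ by \cite{Voe02}. This group vanishes for $a+b\leq n$, by the preceding proof. Bloch's localization sequence \cite{Blo94} gives the result.

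For the third, let $\EE$ be the sphere spectrum. If $\pi:X\to\Spec k$ is smooth and proper, then $\Sigma^\infty X_+\simeq\pi_*\pi^!\EE$. So the group on the left is $\EE_{i-a}(X,a\cdot\AAA^1)$, and Theorem \ref{Spectra} applies.
\end{proof}

\section{Splitting and Cancellation of Vector Bundles}\label{BundlesSection}

The homotopy sheaves of a motivic space need not belong to a homotopy module. The next lemma shows that this makes no difference in high cohomological degrees.

\begin{Lem}\label{Unstable}
Let $\mathbf{F}$ be a strictly $\AAA^1$-invariant sheaf over $k$. There is a homotopy module $\mathbf{M}_*$ such that
\[
H^i_{\mathrm{Nis}}(Y,\mathbf{F})\simeq H^i_{\mathrm{Nis}}(Y,\mathbf{M}_3)
\]
for every smooth scheme $Y$ and every $i\geq5$.
\end{Lem}
\begin{proof}
We use two known results. First, the cohomology of $\mathbf{F}$ is computed by its Rost-Schmid complex. For $j\geq1$, the part of this complex in degrees at least $j$ depends only on the contraction $\mathbf{F}_{-j}$ with its Grothendieck-Witt module structure (\cite[Corollaries 5.43 and 5.44]{Mor12}; see also \cite[\S2.2]{Bac20}). Second, the threefold contraction $\mathbf{F}_{-3}$ is isomorphic to $\mathbf{M}_0$ for some homotopy module $\mathbf{M}_*$ (\cite[Theorem 5.19]{BY20}; see also \cite[\S4]{Bac20}).

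Thus $\mathbf{F}$ and $\mathbf{M}_3$ have isomorphic threefold contractions. Contracting once more gives an isomorphism of Grothendieck-Witt modules. The two Rost-Schmid complexes therefore agree in degrees at least $4$.
\end{proof}

\begin{The}\label{Bundles}
Let $Y$ be a smooth affine scheme of pure dimension $e$, of one of the following kinds:
\begin{itemize}
\item the complement of a hypersurface in $\PP^N_k$ whose degree satisfies $\TL{n}$;
\item a closed subscheme of $\AAA^N_B$, for some scheme $B$, defined by polynomials of degrees at most $d_1,\dots,d_c$ satisfying $\TL{n+1}$.
\end{itemize}
Put $\rho_0=\max(e-n,5)$.
\begin{enumerate}
\item For every strictly $\AAA^1$-invariant sheaf $\mathbf{F}$ and every $i\geq\rho_0$, we have $H^i_{\mathrm{Nis}}(Y,\mathbf{F})=0$.
\item Every vector bundle $\mathcal{E}$ over $Y$ of rank $\rho\geq\rho_0$ with trivial determinant has a direct summand isomorphic to $\OO_Y$.
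\item If $\mathcal{E}$ is such a bundle and $\mathcal{E}\oplus\OO_Y^j\simeq\mathcal{E}'\oplus\OO_Y^j$, then $\mathcal{E}\simeq\mathcal{E}'$.
\end{enumerate}
\end{The}
\begin{proof}
By Lemma \ref{Unstable} and \ref{Heart}, the group in the first statement is
\[
A_{e-i}(Y,M,-\Omega_{Y/k}+3\cdot\AAA^1)
\]
for some Milnor-Witt cycle module $M$, and $e-i\leq n$. If $Y$ is open in $\PP^N$, the twist extends to $\PP^N$ and Theorem \ref{Projective} applies. In the other case, Theorem \ref{Affine} applies.

For the other two statements, we use Morel's obstruction theory (see \cite[Chapter 8]{Mor12} and \cite[\S6]{AF15}). Since $Y$ is smooth and affine, oriented vector bundles of rank $\rho$ are classified by the set $[Y,\BSL_\rho]_{\AAA^1}$ \cite{AHW18}. There is an $\AAA^1$-fibre sequence
\[
\AAA^\rho\setminus\{0\}\to\BSL_{\rho-1}\to\BSL_\rho.
\]
Its base is $\AAA^1$-simply connected. Its fibre is $\AAA^1$-$(\rho-2)$-connected, with strictly $\AAA^1$-invariant homotopy sheaves.

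Choose an orientation of $\mathcal{E}$. The obstructions to lifting its classifying map to $\BSL_{\rho-1}$ lie in the groups
\[
H^{i+1}_{\mathrm{Nis}}\big(Y,\pi_i^{\AAA^1}(\AAA^\rho\setminus\{0\})\big),\qquad i\geq\rho-1.
\]
They vanish by the first statement. This proves the second.

For the third, induction on $j$ reduces us to $j=1$. Orient $\mathcal{E}'$ so that the given isomorphism preserves the orientations. Then $\mathcal{E}$ and $\mathcal{E}'$ are two lifts to $\BSL_\rho$ of one map $Y\to\BSL_{\rho+1}$. The obstructions to a homotopy between these lifts lie in the groups
\[
H^{i}_{\mathrm{Nis}}\big(Y,\pi_i^{\AAA^1}(\AAA^{\rho+1}\setminus\{0\})\big),\qquad i\geq\rho,
\]
which vanish as well.
\end{proof}

\begin{Exe}
Let $Y\subset\AAA^N$ be any smooth cubic hypersurface over a finite field, with $N\geq3^{n+2}$. Every projective $\OO(Y)$-module of rank at least $\dim Y-n$ with trivial determinant has a unimodular element. Every stably free module of such a rank is free. Over an algebraically closed field, the same conclusions hold for $N\geq\min(3,n+2)\cdot3^{n+1}$.
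\end{Exe}

\end{document}
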